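\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=1.5in, right=1in, bottom=1.5in, left=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\GC}{\mathcal{GC}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
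\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Jac}{\mathrm{Jac}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}

\title{Complete Integrability \\ of the \\ Grassmann Pentagram Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Felipe and Mar\'i Beffa extended the pentagram map to polygons in Grassmannians. Ovenhouse found a Poisson bracket and a family of commuting invariants for the map on $\Gr(N,3N)$, and asked whether enough of these invariants are independent to give Liouville integrability. We show that they are, for every $N$ and every number of vertices. The same holds for the corrugated, short-diagonal and dented maps in all dimensions. We also show that the general level sets are open subsets of finite unions of Jacobians, on which a power of the map is a translation, and that every rational invariant of twisted polygons is algebraic over the spectral ones. Finally, we prove algebraic integrability for closed polygons. This covers every admissible number of vertices when there is no corrugation condition, and every sufficiently large number otherwise.
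\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Schwartz's pentagram map \cite{Sch} replaces a polygon in $\PP^2$ by the polygon cut out by its shortest diagonals. Ovsienko, Schwartz and Tabachnikov proved that it is Liouville integrable on twisted polygons \cite{OST1}. Closed polygons were treated by the same authors \cite{OST2} and by Soloviev \cite{Sol}, who identified the invariant tori with Jacobians. Weinreich completed and extended Soloviev's analysis of the twisted case \cite{Wei}.

\medskip

Several versions exist in higher dimensions. Gekhtman, Shapiro, Tabachnikov and Vainshtein proved Liouville integrability for corrugated polygons \cite{GSTV}. The short-diagonal and dented maps have Lax representations in every dimension \cite{KS1,MB,KS2}, and Khesin and Soloviev described their invariant tori in $\PP^3$. Izosimov \cite{Izo} placed all these maps in one family, indexed by pairs of arithmetic progressions. He constructed invariant Poisson brackets and commuting invariants for the whole family, and left its Liouville and algebraic integrability as a separate problem.

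\medskip

Felipe and Mar\'i Beffa \cite{FMB} replaced points by $N$-dimensional subspaces, and found a Lax representation for the resulting map. For $\Gr(N,3N)$, Ovenhouse \cite{Ove} constructed an invariant Poisson bracket from a non-commutative network, and proved that the spectral invariants commute. He asked whether they contain a maximal independent family. Arthamonov, Ovenhouse and Shapiro later gave an $r$-matrix proof of the commutativity \cite{AOS}. Hand and Izosimov extended the Lax representation to stably finite rings, and conjectured that quasi-periodicity persists over finite-dimensional algebras \cite{HI}. As far as we know, neither independence of the invariants nor quasi-periodicity has been proved for $N>1$.

\medskip

This paper proves both, for the Grassmann version of every map in Izosimov's family. There are three main results.
\begin{itemize}
\item On twisted $n$-gons the map is Liouville integrable, and a power of it is a translation on Jacobians. There is no condition on $n$ or $N$ (\textbf{Theorem \ref{thm:twisted}}).
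\item Every rational invariant of twisted $n$-gons is algebraic over the spectral invariants, so the invariant tori cannot be made smaller (\textbf{Theorem \ref{thm:complete}}).
\item On closed $n$-gons a power of the map is again a translation on Jacobians. We obtain the sharp range of $n$ for maps defined on all generic polygons, and all large $n$ for the others (\textbf{Theorem \ref{thm:closed}}).
\end{itemize}
For the map on $\Gr(N,3N)$, the projective classes of twisted $n$-gons form a space of dimension $2nN^2$, and the counts are as follows.
\[
\begin{array}{|l|c|c|}\hline
 & n \text{ odd} & n \text{ even}\\ \hline
\text{independent Casimirs} & 4N-2 & 6N-2\\
\text{independent invariants, including Casimirs} & nN^2+2N-1 & nN^2+3N-1\\
\text{dimension } g \text{ of the tori} & nN^2-2N+1 & nN^2-3N+1\\
\text{dimension of the tori for closed $n$-gons, } n\ge5 & g-\binom{3N}{2} & g-\binom{3N}{2}\\[0.5ex] \hline
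\end{array}
\]
When $N=1$ our formulas give the known numbers in $\PP^2$ and in $\PP^3$. For the short-diagonal and dented maps in general dimension, the theorems appear to be new even when $N=1$.

\medskip

The method is to start from a curve and construct a polygon, so that no Jacobian matrix of invariants has to be computed. Several ingredients are borrowed. The refactorization formula for the map, and the bracket for $N=1$, are due to Izosimov \cite{Izo}. The correspondence between matrices and line bundles is an equivariant form of the constructions of van Moerbeke and Mumford \cite{vMM} and Beauville \cite{Bea1,Bea2}. Hurtubise and Markman related the Sklyanin bracket to sheaves on ruled surfaces \cite{HM}, and our linearization of the flows is the standard one, as in \cite{Gri}. The use of toric spectral curves follows the theory of the dimer model \cite{GK,GI}, whose non-commutative version is discussed in \cite{GKo}.

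\subsection{Structure of the Paper}

In section 2, we define the polygons and the maps, and encode a polygon by a matrix $K(x,y)$ of polynomials. This is mostly a review.

\medskip

In section 3, we show that every sufficiently regular curve is a spectral curve, and describe all polygons which have a given spectral curve. The independence of the invariants comes from here.

\medskip

In section 4, we define the Poisson bracket, prove that it is invariant, and compute the Hamiltonian flows of the invariants.

\medskip

In section 5, we prove the two theorems on twisted polygons, and identify our bracket and invariants with those of \cite{Ove}.

\medskip

In section 6, we treat closed polygons. Their spectral curves are singular, and the main task is to show that in general one blow-up at each forced singular point makes them smooth.

\medskip

Section 7 lists some questions which we have not settled.

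\section{Grassmann Polygons and Pentagram Maps}

\subsection{Twisted Polygons and the Maps}

We work over $\C$. Fix positive integers $n,N,p,q,s,t$, with $\gcd(s,t)=1$, such that the progressions
\[ J_+=\{0,s,\dots,ps\}, \qquad J_-=\{t,t+s,\dots,t+qs\} \]
are disjoint. Put $J=J_+\cup J_-$, $k=\max J$ and $m=nN$. Note that $k\geq 3$.

\begin{defn}
A \emph{twisted $n$-gon} is a sequence $(P_i)_{i\in\Z}$ in $\Gr(N,kN)$, together with a \emph{monodromy} $M\in\GL_{kN}$, such that $P_{i+n}=MP_i$, any $k$ consecutive $P_i$ span $\C^{kN}$, and
\[ \dim \sum_{j\in J}P_{i+j}=(p+q+1)N \qquad \text{for all } i. \]
It is \emph{closed} if $M=\Id$. The \emph{pentagram map} $T$ keeps $M$ and replaces $P_i$ by
\[ \widetilde P_i=\Big(\sum_{j\in J_+}P_{i+j}\Big)\cap\Big(\sum_{j\in J_-}P_{i+j}\Big). \]
\end{defn}

\begin{ex}
The progressions $\{0,2\}$, $\{1,3\}$ give the map on $\Gr(N,3N)$. The progressions $\{0,k-1\}$, $\{1,k\}$ give the map on corrugated Grassmann polygons of \cite{Ove}. The dimension condition is automatic when $J=\{0,1,\dots,k\}$, and this happens in two ways. If $s=2$, then $J_\pm$ are the even and odd elements, and $T$ is the short-diagonal map of \cite{FMB}. If $s=1$, then $t=p+1$, and for $N=1$ the map $T$ is the inverse of a dented map \cite{Izo}.
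\end{ex}

The assumption $\gcd(s,t)=1$ only excludes polygons which split into smaller polygons lying in complementary subspaces. Let $\cM$ be the space of twisted $n$-gons modulo $\GL_{kN}$, and let $\GC\subset\cM$ be the closed ones. Rescaling $M$ does not change the vertices, and the quotient $\GP=\cM/\C^*$ is the space of projective classes. Our theorems concern general points, so we may replace these spaces by dense open subsets.

\subsection{Description of the Moduli Space by Matrices}

Choose $kN\times N$ matrices $V_i$ whose columns span $P_i$, with $V_{i+n}=MV_i$. The linear relations among the columns of the $V_{i+j}$, $j\in J$, form a space of dimension $N$. A choice of basis gives
\begin{equation}\label{eq:rec}
\sum_{j\in J}V_{i+j}K_{i,j}=0,
\end{equation}
where the $K_{i,j}$ are $N\times N$ matrices, $n$-periodic in $i$.

Let $U=\bigoplus_{i\in\Z/n}U_i$ and $W=\bigoplus_{i\in\Z/n}W_i$ be two copies of $(\C^N)^n$. Write $\Mat^{(j)}$ for the $m\times m$ matrices which send the $i$th summand to the $(i+j)$th for all $i$. The blocks $K_{i,j}\colon U_i\to W_{i+j}$ form a matrix $K_j\in\Mat^{(j)}$. Define
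\[ K(x,y)=A(x)+yB(x),\qquad A(x)=\sum_{a=0}^pK_{sa}x^a,\qquad B(x)=\sum_{a=0}^qK_{t+sa}x^a . \]
Let $\cK$ be the vector space of all such $K$. Changing the bases multiplies $K$ on the left and right by invertible elements of $\Mat^{(0)}$. We call these \emph{gauge transformations}.

Let $\Delta$ be the trapezoid with vertices $(0,0)$, $(p,0)$, $(q,1)$, $(0,1)$. The map $(a,b)\mapsto sa+tb$ identifies its lattice points with $J$. The \emph{spectral polynomial} $f=\det K$ lies in
\[ \cS=\mathrm{span}\{x^ay^b : (a,b)\in m\Delta,\ sa+tb\equiv0 \bmod n\}. \]
Its coefficients at the four vertices of $m\Delta$ are the determinants of the corresponding $K_j$.

\begin{prop}\label{prop:matrices}
Points of $\cM$ correspond bijectively to gauge classes of $K\in\cK$ with $K_0$ and $K_k$ invertible. We have
\begin{equation}\label{eq:charpoly}
\det(c^n-M)=f(c^s,c^t)/\det K_k,
\end{equation}
and the polygon is closed if and only if $K(1,1)$ has corank $kN$. The space $\GP$ is the quotient by the scaling $K(x,y)\mapsto K(c^sx,c^ty)$.
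\end{prop}
\begin{proof}
The blocks $K_{i,0}$ and $K_{i,k}$ are invertible because any $k$ consecutive $P_i$ are independent. Conversely, suppose that they are invertible. A sequence of row vectors solving (\ref{eq:rec}) is then freely determined by any $k$ consecutive terms. A basis of these solutions gives the rows of the $V_i$, and the shift by $n$ gives $M$.

Make $\bigoplus_{i\in\Z}\C^N$ a free $\C[z^{\pm1}]$-module of rank $m$, with $z$ acting as the shift by $n$. The $V_i$ map it onto $\C^{kN}$, where $z$ acts as $M$, and the relations (\ref{eq:rec}) generate the kernel. For $z=c^n$, the resulting presentation matrix is conjugate to $K(c^s,c^t)$ by the diagonal matrix with blocks $c^i$. Hence the two sides of (\ref{eq:charpoly}) agree up to a unit of $\C[z^{\pm1}]$, and both are monic of degree $kN$ in $z$ with non-zero constant term. It also follows that $K(1,1)$ and $M-\Id$ have the same corank. Finally, replacing $V_i$ by $c^{-i}V_i$ replaces $M$ by $c^{-n}M$ and $K_j$ by $c^jK_j$.
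\end{proof}

\begin{defn}
The \emph{spectral invariants} on $\cM$ are the rational functions of $[f]\in\PP(\cS)$. Those on $\GP$ are the ones which are unchanged by the scaling.
\end{defn}

\subsection{Expression for the Pentagram Map}

The following is the matrix form of the refactorization in \cite{Izo,HI}.

\begin{lem}\label{lem:refactor}
Let $K=A+yB$ and $\widetilde K=\widetilde A+y\widetilde B$ represent twisted $n$-gons, and suppose that $\det K$ has no factor $x-x_0$. If
\begin{equation}\label{eq:refactor}
A\widetilde B=B\widetilde A,
\end{equation}
then $\widetilde K$ represents the image of $K$ under $T$.
\end{lem}
\begin{proof}
Let $Qx^ay^b$, with $Q\in\Mat^{(j)}$ and $j=sa+tb$, act on sequences by $(V\cdot Qx^ay^b)_i=V_{i+j}Q_i$, where $Q_i$ is the block of $Q$ with source the $i$th summand. This is a right action, and (\ref{eq:rec}) says that $VK=0$. Put $\widetilde V=VA=-V(yB)$. A vector lies in $\widetilde P_i$ exactly when it comes from a relation among the $V_{i+j}$, so $\widetilde P_i$ is the column span of $\widetilde V_i$. By (\ref{eq:refactor}),
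\[ \widetilde V\widetilde K=V(A\widetilde A+yB\widetilde A)=VK\widetilde A=0. \]
It remains to check that the rows of $\widetilde V$ are independent. If not, the solutions $v$ of $vA=v(yB)=0$ form a non-zero finite-dimensional space, preserved by the shift by $n$. An eigenvector has the form $v_i=c^iw_i$, with $c\ne0$ and $w$ periodic. Then $wA(c^s)=wB(c^s)=0$, so $x-c^s$ divides $\det K$, a contradiction.
\end{proof}

\section{Spectral Curves and Line Bundles}

\subsection{The Spectral Curve}

Let $X$ be the toric surface of $\Delta$. It is a $\PP^1$-bundle $\rho\colon X\to\PP^1$, with $x$ as the coordinate on the base. Its boundary consists of two disjoint sections $D_1=\{y=0\}$, $D_2=\{y=\infty\}$ and two fibres $D_3=\{x=0\}$, $D_4=\{x=\infty\}$, and
\begin{equation}\label{eq:div}
\dv x=D_3-D_4,\qquad \dv y=D_1-D_2+(q-p)D_4 .
\end{equation}
Put
\[ F=D_4,\qquad H=D_2+pF,\qquad \Theta=D_1-pF. \]
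The divisor $H$ is ample, and its sections are the polynomials supported in $\Delta$. We have $H^2=p+q$ and $H\cdot\Theta=0$. The numbers $d_l=H\cdot D_l$ are $p,q,1,1$.

The group $G$ of $n$th roots of unity acts on $X$ by $(x,y)\mapsto(\zeta^sx,\zeta^ty)$, freely off the boundary. Let $G_l$ be the subgroup which fixes $D_l$ pointwise. Its order $e_l$ is given by
\[ e_1=e_2=\gcd(n,s),\qquad e_3=\gcd(n,t),\qquad e_4=\gcd(n,t+(q-p)s). \]
We will need the numbers
\begin{equation}\label{eq:numbers}
\kappa=\sum_{l=1}^4d_le_l,\qquad g=1+\frac{nN^2(p+q)-\kappa N}{2},\qquad
\nu=\prod_{l=1}^4\frac{(Nd_le_l)!}{\big((Nd_l)!\big)^{e_l}},\qquad e=\mathop{\mathrm{lcm}}_l e_l .
\end{equation}
Of the monomials spanning $\cS$, exactly $\kappa N$ lie on the boundary of $m\Delta$. By Pick's formula, $g$ of them lie in the interior. Thus $\dim\cS=g+\kappa N$.

Give $x$ and $y$ the weights $s$ and $t$ modulo $n$, and give $U_i$ and $W_i$ the weight $-i$. Then $K$ is a $G$-equivariant map
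\[ K\colon U\otimes\cO_X(-H)\longrightarrow W\otimes\cO_X , \]
and $f$ defines a $G$-invariant \emph{spectral curve} $C_f\in|mH|$.

From now on, $\cM$ denotes the open subset where $C_f$ is integral and misses the four corners of the boundary. There, a proper non-zero pair of graded subspaces $U'\subset U$, $W'\subset W$ with $K_jU'\subset W'$ for all $j$ satisfies $\dim U'<\dim W'$, since otherwise $f$ would vanish or factor. So $K$ is a stable quiver representation. By \cite{Kin}, stable representations have only scalar automorphisms, and they have a smooth quasi-projective geometric quotient. This gives $\cM$ the structure of a smooth irreducible variety of dimension
\[ (p+q+2)nN^2-(2nN^2-1)=nN^2(p+q)+1=2g+\kappa N-1 . \]
(It is non-empty by \textbf{Theorem \ref{thm:spectral}} below.)

By \textbf{Proposition \ref{prop:matrices}}, the spectral polynomial of a closed polygon lies in the subspace $\cS^{\mathrm{cl}}$ of polynomials vanishing to order at least $kN$ at $o=(1,1)$. If $f\in\cS^{\mathrm{cl}}$ has non-zero vertex coefficients, then the order is exactly $kN$, because $f(c^s,c^t)$ has degree $kN$ in $c^n$.

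\begin{defn}
Suppose that $C_f$ misses the corners and meets each $D_l$ transversally. We call $f\in\cS$ \emph{regular} if $C_f$ is smooth and irreducible. We call $f\in\cS^{\mathrm{cl}}$ \emph{closed-regular} if the strict transform of $C_f$ in the blow-up of the orbit $G\cdot o$ is smooth and irreducible.
\end{defn}

These are open conditions in $\cS$ and $\cS^{\mathrm{cl}}$ respectively. The four vertex monomials have no common zero on $X$. Hence, by Bertini's theorem and the ampleness of $H$, a general $f\in\cS$ is regular.

For the rest of this section $f$ is regular or closed-regular. Let $\iota\colon C\to X$ be the normalization of $C_f$, and let $\pi\colon C\to\overline C=C/G$ be the quotient. We also write $\rho$ for the map $C\to\PP^1$, which has degree $m$. For regular $f$, adjunction gives $2g(C)-2=m^2(p+q)-m\sum d_l$. For closed-regular $f$ we must subtract $nkN(kN-1)$. The only points of $C$ with non-trivial stabilizer are among the $md_l$ points on each $D_l$, where the stabilizer is $G_l$. The Riemann--Hurwitz formula now gives
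\begin{equation}\label{eq:genus}
g(\overline C)=g \quad\text{($f$ regular)},\qquad\qquad g(\overline C)=g-\binom{kN}{2}\quad\text{($f$ closed-regular)}.
\end{equation}

\subsection{Balanced Line Bundles}

Let $\cE$ be a $G$-equivariant line bundle on $C$. The set $C\cap D_l$ consists of $Nd_le_l$ orbits, and along each one $G_l$ acts on $\cE$ by a character.

\begin{defn}
The bundle $\cE$ is \emph{balanced} if, for each $l$, every character of $G_l$ occurs on exactly $Nd_l$ of these orbits. Let $\Pic^{\mathrm{b}}$ be the set of isomorphism classes of balanced bundles with Euler characteristic $\chi(\cE)=m$. Let $\Pic^\circ\subset\Pic^{\mathrm b}$ be the subset where $\cE(-F)$ and $\cE(-\Theta-F)$ have no cohomology.
\end{defn}

Twisting by a boundary divisor of $X$ multiplies all the characters along $D_l$ by the same character, so it preserves balance. In particular $\cE\mapsto\cE(-\Theta)$ is a bijection of $\Pic^{\mathrm b}$. Write $\pi_*\cE=\bigoplus_{i\in\Z/n}\cE_i$ for the decomposition by weights. Each $\cE_i$ is a line bundle on $\overline C$.

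\begin{lem}\label{lem:balanced}\ \\
$(a)$ If $\cE$ is balanced, then $\chi(\cE_i)=\chi(\cE)/n$ for all $i$.\\[0.5ex]
$(b)$ $\Pic^{\mathrm b}$ is a disjoint union of $\nu$ torsors over $\Jac(\overline C)$.\\[0.5ex]
$(c)$ $\Pic^\circ$ is open and dense in $\Pic^{\mathrm b}$.
\end{lem}
\begin{proof}
$(a)$ We have $\pi^*\cE_i=\cE(-\sum_P r_PP)$, where $r_P$ is the least vanishing order at $P$ of a local section of weight $i$. For $P\in D_l$, the number $r_P\in\{0,\dots,e_l-1\}$ determines, and is determined by, the character of $\cE$ at $P$. The rule is the same for all $P\in D_l$, since by transversality $G_l$ acts on all their cotangent lines by the same faithful character. Balance therefore makes each value of $r_P$ occur equally often on $D_l$. So $\deg\cE_i$ is independent of $i$.

$(b)$ There are $\nu$ balanced assignments of characters. Each is realized by twisting $\cO_C$ by suitable multiples of the boundary orbits. The resulting Euler characteristic is divisible by $n$, by $(a)$, and twisting by a free orbit changes it by $n$. So it can be made equal to $m$. Two bundles with the same characters differ by an equivariant bundle on which the stabilizers act trivially, and such a bundle is the pull-back of a unique line bundle on $\overline C$.

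$(c)$ The bundles $\cE(-F)$ and $\cE(-\Theta-F)$ are balanced and have $\chi=0$. By $(a)$, so that each of their $2n$ weight components has $\chi=0$. On each torsor, a given component has cohomology only along a translate of the theta divisor.
\end{proof}

\subsection{The Spectral Correspondence}

\begin{thm}\label{thm:spectral}
Let $f$ be regular, and let $\cM_f$ be the set of points of $\cM$ with spectral polynomial proportional to $f$. Alternatively, let $f$ be closed-regular, and let $\cM_f$ be the set of closed polygons with this property. In both cases:\\[0.5ex]
$(a)$ The rule $\coker K=\iota_*\cE$ defines an isomorphism $\cM_f\to\Pic^\circ$.\\[0.5ex]
$(b)$ If $\cE$ and $\cE(-\Theta)$ both lie in $\Pic^\circ$, then $T$ sends $\cE$ to $\cE(-\Theta)$.
\end{thm}

We begin with a resolution which exists for every equivariant line bundle $\cE$ on $C$. Put $\cE'=\cE(-\Theta)$. By (\ref{eq:div}), there are maps
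\[ \alpha\colon\cE'\to\cE(pF),\quad u\mapsto u,\qquad\qquad \beta\colon\cE'\to\cE(qF),\quad u\mapsto-u/y, \]
which vanish exactly on $D_1$ and on $D_2$ respectively.

\begin{lem}\label{lem:resolution}
There is an equivariant exact sequence on $X$:
\[ 0\longrightarrow(\rho^*\rho_*\cE')(-H)\xrightarrow{\ \alpha+y\beta\ }\rho^*\rho_*\cE\longrightarrow\iota_*\cE\longrightarrow0 . \]
\end{lem}
\begin{proof}
On the surface $X\times_{\PP^1}C$, let $y$ and $y_C$ be the two pull-backs of the coordinate $y$. The zero divisor of $1-y/y_C$ is the graph of $\iota$. Its polar divisor is $D_2$ from the first factor plus $D_1$ from the second. Since $F$ comes from $\PP^1$, multiplication by this function identifies the ideal of the graph with $\cO(-H)\boxtimes\cO(-\Theta)$. Tensor the ideal sequence of the graph with $\cE$, and push it forward along the finite flat projection to $X$.
\end{proof}

\begin{proof}[Proof of \textbf{Theorem \ref{thm:spectral}}]
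$(a)$ A vector bundle on $\PP^1$ is trivial exactly when its twist by $\cO(-1)$ has no cohomology. So a bundle $\cE\in\Pic^{\mathrm b}$ lies in $\Pic^\circ$ exactly when $\rho_*\cE$ and $\rho_*\cE'$ are trivial.

Let $\cE\in\Pic^\circ$, and put $W=H^0(\cE)$ and $U=H^0(\cE')$. Their weight spaces have dimension $N$ by \textbf{Lemma \ref{lem:balanced}}$(a)$. The sections of $\cE(jF)$ are the polynomials in $x$ of degree at most $j$ with coefficients in $W$. After we choose bases of the weight spaces, $\alpha$ and $\beta$ become matrices $A(x)$ and $B(x)$, and $K=A+yB$ lies in $\cK$. By \textbf{Lemma \ref{lem:resolution}}, $\coker K=\iota_*\cE$. Thus $\det K$ is non-zero and vanishes on the integral curve $C_f\in|mH|$, so it is proportional to $f$.

In the closed-regular case, let $\fm$ be the maximal ideal at $o$. Let $u\in\fm$ define a smooth curve which is not tangent to $C_f$. Then $\fm\cO_C=u\cO_C$ over $o$, and $u$ has $kN$ zeros there, counted with multiplicity. So the fibre of $\iota_*\cE$ at $o$ has dimension $kN$, and the polygon is closed.

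Conversely, let $K$ represent a point of $\cM_f$, and put $\cF=\coker K$. This sheaf has a locally free resolution of length one, and $\det K$ is reduced. So $\cF$ is torsion-free of rank one on $C_f$, and it is invertible wherever $C_f$ is smooth. In the closed-regular case, the length of $\cF/u\cF$ at $o$ is the order of $f$ along $u=0$, which is $kN$. The dimension of $\cF/\fm\cF$ is the corank of $K(1,1)$, which is also $kN$. Hence $\fm\cF=u\cF$. This makes $\cF$ a module over $\cO_{C_f}[\fm/u]$, which is $\iota_*\cO_C$ near $o$. In both cases, then, $\cF=\iota_*\cE$ for an equivariant line bundle $\cE$ on $C$.

The bundle $\cO(-H)$ has degree $-1$ on the fibres of $\rho$, so its direct images vanish. Therefore $\rho_*\cE=W\otimes\cO$, and $\chi(\cE)=m$. The surjection $W\otimes\cO_X\to\cF$ is thus the one in \textbf{Lemma \ref{lem:resolution}}. Comparing kernels, we see that $\rho_*\cE'=U\otimes\cO$, and that $K$ is gauge equivalent to $\alpha+y\beta$.

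To see that $\cE$ is balanced, restrict $K$ to $D_l$ and decompose it under $G_l$. Each character contributes an injective map $\cO(-d_l)^{m/e_l}\to\cO^{m/e_l}$ on $D_l\cong\PP^1$. Its cokernel has length $md_l/e_l$, which is the number of points in $Nd_l$ orbits. So $\cE\in\Pic^\circ$, and the two constructions are mutually inverse. They use only cokernels and direct images of sheaves without higher direct images, so they can be carried out in families. Hence the bijection is an isomorphism.

$(b)$ Let $\widetilde K$ be the matrix of $\cE'$, where we use the same basis of $H^0(\cE')$ as for $K$. Put $\cE''=\cE(-2\Theta)$. For $u\in H^0(\cE'')$, both $A\widetilde Bu$ and $B\widetilde Au$ represent the section $-u/y$ of $\cE((p+q)F)$. So (\ref{eq:refactor}) holds, and \textbf{Lemma \ref{lem:refactor}} applies.
\end{proof}

We record one more consequence for use in the next section.

\begin{lem}\label{lem:onto}
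In the situation of part $(b)$, the linear map $\widetilde K\mapsto A\widetilde B-B\widetilde A$ sends $\cK$ onto $\bigoplus_{a=0}^{p+q}\Mat^{(t+sa)}x^a$.
\end{lem}
\begin{proof}
Since $\alpha$ and $\beta$ have no common zero, the Koszul complex
\[ 0\to\cE''\to\cE'(pF)\oplus\cE'(qF)\to\cE((p+q)F)\to0 \]
is exact. As $H^1(\cE'')=0$, its last map is surjective on global sections of each weight. That map is $(v,w)\mapsto Aw-Bv$, which is the given map applied to one column.
\end{proof}

\section{The Poisson Structure}

\subsection{A Formula for the Bracket}

Let $\cR^{(j)}=\bigoplus_{a\in\Z}\Mat^{(j+sa)}x^a$. Then $\cR=\cR^{(0)}$ is an algebra, $A\in\cR$ and $B\in\cR^{(t)}$. The pairing $\langle\xi,\eta\rangle$, defined as the constant term of $\tr(\xi\eta)$, puts $\cR^{(j)}$ in duality with $\cR^{(-j)}$. Write $\xi_{>0}$, $\xi_0$, $\xi_{<0}$ for the parts of $\xi$ of positive, zero and negative degree in $x$. For $L\in\cR^{(j)}$ and $\xi,\eta\in\cR^{(-j)}$, define
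\[ \Pi_L(\xi,\eta)=\langle r(L\xi),L\eta\rangle-\langle r(\xi L),\eta L\rangle,\qquad r(\xi)=\tfrac12(\xi_{>0}-\xi_{<0}). \]
Cancelling two middle terms shows that
\begin{equation}\label{eq:mult}
\Pi_{LL'}(\xi,\eta)=\Pi_L(L'\xi,L'\eta)+\Pi_{L'}(\xi L,\eta L).
\end{equation}
For functions $\phi,\psi$ on $\cK$, with gradients taken with respect to the pairing, put
\begin{equation}\label{eq:bracket}
\{\phi,\psi\}=\Pi_A(\nabla_A\phi,\nabla_A\psi)-\Pi_B(\nabla_B\phi,\nabla_B\psi).
\end{equation}
The gradient $\nabla_A\phi$ is determined only in degrees $-p,\dots,0$, but the other degrees do not matter. Indeed, if all degrees in $\xi$ are positive, or all are less than $-p$, then $r$ acts on $A\xi$ and $\xi A$ by the same scalar, and $\Pi_A(\xi,\eta)=0$. The same applies to $B$. In particular, we may use Laurent series in $x$ as gradients. The Hamiltonian vector field $\{\phi,-\}$ is
\begin{equation}\label{eq:field}
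\dot A=r(A\nabla_A\phi)A-A\,r(\nabla_A\phi\, A),\qquad \dot B=-r(B\nabla_B\phi)B+B\,r(\nabla_B\phi\, B).
\end{equation}
If $\phi$ is gauge invariant, then
\begin{equation}\label{eq:gauge}
(A\nabla_A\phi+B\nabla_B\phi)_0=0=(\nabla_A\phi\,A+\nabla_B\phi\,B)_0 .
\end{equation}

\begin{prop}\label{prop:poisson}
Formula (\ref{eq:bracket}) defines Poisson brackets on $\cM$ and $\GP$. The ratios of the coefficients of $f$ on the boundary of $m\Delta$ are Casimirs on $\cM$.
\end{prop}
\begin{proof}
The formula is unchanged by gauge transformations and by the scaling, so the bracket of two invariant functions is invariant.

For the Jacobi identity we use the following standard fact \cite{STS}. On an associative algebra with a non-degenerate trace form, the formula for $\Pi$ defines a Poisson bracket if $r$ is replaced by a skew-symmetric operator $R$ satisfying
\[ [R\xi,R\eta]-R([R\xi,\eta]+[\xi,R\eta])=-\tfrac14[\xi,\eta]. \]
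Take $R(\xi)=r(\xi)+r_0(\xi_0)$, where $r_0$ is one half of the strictly upper triangular part minus the strictly lower triangular part, in each $N\times N$ block. This $R$ comes from a triangular decomposition of $\cR$, so it satisfies the equation. It also commutes with conjugation by the cyclic permutation matrix $S\in\Mat^{(t)}$, so the fact applies to $B\in S\cR$ as well as to $A$. The argument after (\ref{eq:bracket}) shows that the bounds on the degrees define Poisson subspaces. Thus (\ref{eq:bracket}), with $R$ in place of $r$, is a Poisson bracket on $\cK$. By (\ref{eq:gauge}), the terms involving $r_0$ cancel on gauge-invariant functions.

The polynomials given by the four edges of $m\Delta$ are, up to monomial factors,
\[ \det A(x),\qquad \det B(x),\qquad \det(K_0+yK_t),\qquad \det(K_{ps}+yK_{t+qs}). \]
The first two are constant along (\ref{eq:field}), since $\tr r(L\xi)=\tr r(\xi L)$. Next, a multiple of the identity can be added to $r$ without changing (\ref{eq:field}). Replacing $r(\xi)$ by $\xi_{>0}+\frac12\xi_0$ and using (\ref{eq:gauge}), we find
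\[ \dot K_j=\tfrac12(A\nabla_A\phi)_0K_j-\tfrac12K_j(\nabla_A\phi\,A)_0\qquad\text{for } j=0,t. \]
So the third polynomial changes only by a scalar factor. The same holds for the fourth, using $-\xi_{<0}-\frac12\xi_0$. Adjacent edges share a vertex, and the claim follows.
\end{proof}

\subsection{Invariance of the Bracket}

\begin{prop}\label{prop:invariance}
The bracket is invariant under $T$.
\end{prop}
\begin{proof}
Let $K$ be general, and let $\widetilde K$ be as in the proof of \textbf{Theorem \ref{thm:spectral}}$(b)$. By \textbf{Lemma \ref{lem:onto}}, the equations $A\widetilde B-B\widetilde A=0$ have independent differentials at $(K,\widetilde K)$. Let $\phi$ be gauge invariant. By \textbf{Lemma \ref{lem:refactor}}, the function $\phi(\widetilde K)-(\phi\circ T)(K)$ vanishes on the nearby solutions of these equations. So its differential equals that of $\langle\xi,A\widetilde B-B\widetilde A\rangle$ for some $\xi\in\cR^{(-t)}$. In other words,
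\[ \nabla_A(\phi\circ T)=-\widetilde B\xi,\qquad\nabla_B(\phi\circ T)=\widetilde A\xi,\qquad\nabla_{\widetilde A}\phi=-\xi B,\qquad\nabla_{\widetilde B}\phi=\xi A . \]
Choose $\eta$ for a second function $\psi$ in the same way. By (\ref{eq:mult}),
\[ \{\phi\circ T,\psi\circ T\}(K)-\{\phi,\psi\}(\widetilde K)=\Pi_{A\widetilde B}(\xi,\eta)-\Pi_{B\widetilde A}(\xi,\eta)=0. \qedhere \]
\end{proof}

\subsection{The Flows of the Invariants}

Expand $L=AB^{-1}$ as a power series in $x$. For $a\ge0$ and $b\geq1$, let $I_{a,b}$ be the coefficient of $x^a$ in $\frac1b\tr L^b$. It vanishes unless $sa\equiv tb \bmod n$, and we consider only such pairs. Since
\[ \log\frac{f}{y^m\det B}=\sum_{a,b}(-1)^{b-1}I_{a,b}\,x^ay^{-b}, \]
and $\det B$ is the coefficient of $y^m$ in $f$, the $I_{a,b}$ are spectral invariants. They determine an irreducible $f$ up to a scalar. Hence their differentials span the cotangent space of $\PP(\cS)$ at a general point.

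\begin{prop}\label{prop:flows}
Let $f$ be regular or closed-regular. The Hamiltonian vector fields of the $I_{a,b}$ are tangent to $\cM_f$. They are translation invariant on each component of $\Pic^\circ$, and they span its tangent space.
\end{prop}
\begin{proof}
Put $\xi=x^{-a}(AB^{-1})^b$ and $\xi'=x^{-a}(B^{-1}A)^b$, so that $\xi K=K\xi'$. As gradients of $I_{a,b}$ we may take $\nabla_A=x^{-a}B^{-1}L^{b-1}$ and $\nabla_B=-x^{-a}B^{-1}L^b$. Then (\ref{eq:field}) becomes $\dot K=r(\xi)K-Kr(\xi')$. Up to an infinitesimal gauge transformation, this is
\[ \dot K=K\xi'_{<0}-\xi_{<0}K=\xi_{\geq0}K-K\xi'_{\geq0}. \]
Over $\C[\epsilon]/(\epsilon^2)$ we therefore have
\[ K+\epsilon\dot K=(1-\epsilon\xi_{<0})K(1+\epsilon\xi'_{<0})=(1+\epsilon\xi_{\geq0})K(1-\epsilon\xi'_{\geq0}). \]
The first factorization identifies $\coker(K+\epsilon\dot K)$ with $\iota_*\cE[\epsilon]$ over $\PP^1\setminus\{0\}$. The second does so over the part of the affine line where $\det B\neq0$, which contains $0$. The two identifications differ by $1+\epsilon\xi$. On $\coker(A+yB)$ the matrix $L$ acts as $-y$, so $\xi$ acts as the $G$-invariant function $x^{-a}(-y)^b$.

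Thus $\coker(K+\epsilon\dot K)$ is the direct image of the deformation of $\cE$ with transition function $1+\epsilon x^{-a}(-y)^b$. A matrix is recovered from its cokernel as in the proof of \textbf{Theorem \ref{thm:spectral}}. Hence the vector field is tangent to $\cM_f$. Up to a fixed sign, it is the class in $H^1(C,\cO)^G=H^1(\overline C,\cO)$ of the principal part of $x^{-a}(-y)^b$ along $C\cap D_3$. This class does not depend on $\cE$.

At the $m$ points of $C\cap D_3$, the function $x$ is a local coordinate, and $y$ takes distinct non-zero values. So the monomials $x^{-a}y^b$ with $a,b\geq1$ span all principal parts along $C\cap D_3$. These map onto $H^1(C,\cO)$, because $C\setminus D_3$ is affine. Averaging over $G$ shows that the invariant monomials span $H^1(C,\cO)^G$.
\end{proof}

\section{Integrability for Twisted Polygons}

\subsection{Independence and Maximality of the Invariants}

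We can now prove our first main result. The numbers $\kappa,g,\nu,e$ are those of (\ref{eq:numbers}).

\begin{thm}\label{thm:twisted}
For all $n$, $N$ and $J_\pm$, the map $T$ is a birational Poisson automorphism of $\GP$, which has dimension $nN^2(p+q)=2g+\kappa N-2$. Moreover:\\[0.5ex]
$(a)$ The bracket has generic rank $2g$, and there are $\kappa N-2$ independent Casimirs among the spectral invariants.\\[0.5ex]
$(b)$ The spectral invariants are preserved by $T$ and commute, and exactly $g+\kappa N-2$ of them are independent. Thus $T$ is Liouville integrable.\\[0.5ex]
$(c)$ A general level set is a dense open subset of a disjoint union of $\nu$ torsors over the Jacobian of a curve of genus $g$. On each torsor, the Hamiltonian flows of the invariants are linear, and $T^e$ is a translation.\\[0.5ex]
The same statements hold on $\cM$, with one additional Casimir.
\end{thm}
\begin{proof}
We first work on $\cM$. By \textbf{Theorem \ref{thm:spectral}} and \textbf{Lemma \ref{lem:balanced}}, the image of the map $\Phi\colon\cM\to\PP(\cS)$, $K\mapsto[\det K]$, contains every regular $[f]$. So $\Phi$ is dominant, and the $g+\kappa N-1$ ratios of coefficients of $f$ are independent. The same results describe the general fibre. They show that $T$ preserves it and acts by the invertible rule $\cE\mapsto\cE(-\Theta)$, so $T$ is birational. The stabilizers act trivially on $\cO_C(e\Theta)$, which is therefore the pull-back of a line bundle of degree zero on $\overline C$. Hence $T^e$ is a translation on each torsor. The map $T$ is Poisson by \textbf{Proposition \ref{prop:invariance}}.

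At a general point, let $\mathcal I$ be the span of the differentials of the spectral invariants, and let $\sharp$ send a covector to its Hamiltonian vector. \textbf{Proposition \ref{prop:flows}} says that $\sharp(\mathcal I)=\ker \mathrm{d}\Phi$. In particular the invariants commute, and their flows are linear. By skew-symmetry, a covector in $\ker\sharp$ annihilates $\sharp(\mathcal I)$, so it belongs to $\mathcal I$. Therefore
\[ \dim\ker\sharp=\dim\mathcal I-\dim\ker \mathrm{d}\Phi=\kappa N-1, \]
and the rank is $2g$. The $\kappa N-1$ ratios of boundary coefficients are independent Casimirs, by \textbf{Proposition \ref{prop:poisson}}.

Now pass to $\GP$. The Casimir $\det K_k/\det K_0$ is multiplied by $c^{km}$ under the scaling. A general level set of it is a Poisson hypersurface, which maps dominantly to $\GP$ with finite fibres. So the rank is unchanged, and we lose exactly one Casimir and one invariant. The subgroup $G\subset\C^*$ acts trivially on $\cM$. The group $\C^*/G$ acts freely on those $[f]$ which have all coefficients non-zero, because the lattice points of a lattice polygon generate the lattice. Hence the general level sets in $\GP$ are isomorphic to those in $\cM$.
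\end{proof}

\begin{rmk}
The map, the bracket and the invariants are defined over $\Q$, and real polygons are Zariski dense. So parts $(a)$ and $(b)$ also hold on an open dense set of real polygons.
\end{rmk}

\subsection{Completeness of the Invariants}

Liouville integrability allows a map to have further invariants, as a periodic map does. We show that this does not happen here.

\begin{thm}\label{thm:complete}
Every $T$-invariant rational function on $\cM$ or $\GP$ is algebraic over the field of spectral invariants. If $\nu=1$, it is itself a spectral invariant. In particular, this is so for the map on $\Gr(N,3N)$ when $n$ is odd.
\end{thm}

If $g=0$, the general level set consists of $\nu$ points and there is nothing to prove. So assume that $g\geq1$. Let $\TT=(\C^*)^2/G$, and let $C^\circ=\overline C\cap\TT$. We consider the monodromy action on the homology of these curves as $f$ ranges over the regular polynomials.

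\begin{lem}\label{lem:monodromy}\ \\
$(a)$ The monodromy representation on $H_1(\overline C,\Q)$ is irreducible.\\[0.5ex]
$(b)$ Every monodromy-invariant class in $H^1(C^\circ,\Z)$ is the restriction of a class on $\TT$.
\end{lem}
\begin{proof}
We use the usual Lefschetz theory; see \cite[Chapters 2 and 3]{Voi}. Take a general $f$, and a monomial $w\in\cS$ in the interior of $m\Delta$. The polynomials $f-cw$ all have the same boundary coefficients, so their curves are all transverse to the boundary. Thus $f/w\colon\TT\to\C$ is a locally trivial fibration away from its critical points.

The polynomials which are singular at some point of $\TT$ are the image of a vector bundle over $\TT$, so their closure is irreducible. If it is a hypersurface, then by biduality its general member has a single node, and the tangent hyperplane there consists of the polynomials vanishing at the node. Since $w$ has no zeros on $\TT$, the line $f-cw$ meets this hypersurface transversally, at such members. (If it is not a hypersurface, the line misses it.) Consequently $\TT$ is obtained from $C^\circ$, up to homotopy, by attaching discs along vanishing cycles. By the irreducibility, these cycles are all conjugate under monodromy, up to sign.

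It follows that $H_1(C^\circ,\Z)\to H_1(\TT,\Z)$ is onto, and that its kernel is spanned by the vanishing cycles. The loops around the punctures of $C^\circ$ already span $H_1(\TT,\Q)$. So the vanishing cycles span $H_1(\overline C,\Q)$, and, being conjugate, they are all non-zero there. For each vanishing cycle $\delta$, the monodromy group contains the transformation $\gamma\mapsto\gamma\pm(\gamma\cdot\delta)\delta$.

$(a)$ A non-zero invariant subspace pairs non-trivially with some $\delta$. It then contains $\delta$, and hence all the vanishing cycles.

$(b)$ For each $\delta$ there is a cycle $\gamma$ on $C^\circ$ with $\gamma\cdot\delta\neq0$. So an invariant class vanishes on every $\delta$, and factors through $H_1(\TT,\Z)$.
\end{proof}

\begin{proof}[Proof of \textbf{Theorem \ref{thm:complete}}]
The translation $T^e$ is given by a point $\tau$ of the Jacobian of the generic curve, defined over the function field of $\cS$. Namely, $\tau$ is the class of the divisor $\overline\Theta$ on $\overline C$ with $\pi^*\overline\Theta=-e\Theta|_C$. The identity component of the Zariski closure of $\Z\tau$ is an abelian subvariety defined over the same field. Its first homology is monodromy invariant. By \textbf{Lemma \ref{lem:monodromy}}$(a)$, either $\Z\tau$ is dense, or $\tau$ has finite order.

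Suppose that $j\overline\Theta=\dv\varphi$ for some $j>0$. The function $\varphi$ is unique up to a constant, and has no zeros or poles on $C^\circ$. So its winding numbers define a monodromy-invariant class in $H^1(C^\circ,\Z)$. By \textbf{Lemma \ref{lem:monodromy}}$(b)$, it has the same winding numbers, and hence the same divisor, as some monomial $x^ay^b$. The curve $C$ meets all four $D_l$, so (\ref{eq:div}) gives
\[ -je(D_1-pD_4)=a(D_3-D_4)+b\big(D_1-D_2+(q-p)D_4\big). \]
The coefficient of $D_2$ gives $b=0$. The coefficient of $D_1$ then gives $j=0$, a contradiction.

So $\Z\tau$ is dense, and an invariant rational function is constant on each of the $\nu$ components of the geometric generic level set. This proves the theorem.
\end{proof}

\subsection{Recovering the Network Bracket and Invariants}

We now take $J_+=\{0,2\}$ and $J_-=\{1,3\}$, and check that \textbf{Theorem \ref{thm:twisted}} answers the question as it was asked in \cite{Ove}. The phase space there is $\GL_N^{2n+1}$ modulo simultaneous conjugation, of dimension $2nN^2+1$. It retains the scale of the monodromy, and is birational to our $\cM$.

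Let $\nabla_j$ be the gradient with respect to $K_j$, and put $\mathsf R_j\phi=(\nabla_j\phi)K_j$ and $\mathsf L_j\phi=K_j\nabla_j\phi$. Write $\mathsf R_i\wedge\mathsf R_j$ for the bracket $\tr(\mathsf R_i\phi\,\mathsf R_j\psi-\mathsf R_j\phi\,\mathsf R_i\psi)$, and similarly for $\mathsf L$. Expanding (\ref{eq:bracket}) gives
\[ \tfrac12(\mathsf R_0\wedge\mathsf R_2+\mathsf R_3\wedge\mathsf R_1)-\tfrac12(\mathsf L_0\wedge\mathsf L_2+\mathsf L_3\wedge\mathsf L_1). \]
On gauge-invariant functions $\sum_j\mathsf R_j=\sum_j\mathsf L_j=0$. So this equals
\[ \tfrac12\sum_{i\prec j}(\mathsf R_i\wedge\mathsf R_j-\mathsf L_i\wedge\mathsf L_j),\qquad\text{where } 0\prec2\prec3\prec1 . \]
Consider the bipartite graph with an edge from $U_i$ to $W_{i+j}$ for each $j\in J$. Give its edges the cyclic order $(0,2,3,1)$ at the vertices $U_i$, and the opposite order at the vertices $W_i$. The last expression is the Fock--Rosly formula \cite{FR} for Goldman's bracket on this ribbon surface.

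The same graph is obtained from the network of \cite{Ove} by contracting the edges whose ends have the same colour. The cyclic order inherited from the torus is the same at all vertices, namely $(0,2,3,1)$ up to orientation. It is shown in \cite{Ove} that the network bracket is Goldman's bracket for the surface in which the order at one colour is reversed. So the two brackets agree up to a non-zero constant factor.

The invariants of \cite{Ove} are the coefficients of the Laurent polynomials $\tr M(\lambda)^j$. Here $M(\lambda)$ is the monodromy of (\ref{eq:rec}) after $K_0$ and $K_1$ are multiplied by $\lambda$. By (\ref{eq:charpoly}),
\[ \det(c^n-M(\lambda))=\lambda^mf(c^2/\lambda,c)/\det K_3 . \]
Distinct monomials of $f$ remain distinct under this substitution. By Newton's identities, the invariants of \cite{Ove} generate the same algebra as the coefficients of $f/\det K_3$. They therefore contain a maximal independent commuting family.

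\section{Closed Polygons}

\subsection{Integrability for Closed Polygons}

Already for $N=1$, the closed polygons do not form a Poisson submanifold. As in \cite{OST2,Sol}, integrability means that they are fibred by invariant tori, which are swept out by the commuting flows.

\begin{thm}\label{thm:closed}
Suppose that one of the following holds:\\[0.5ex]
$(i)$ $J=\{0,1,\dots,k\}$ and $n\geq k+2$; if $s=2$ and $n$ is even, assume also that $n\geq2k$.\\[0.5ex]
$(ii)$ $J_\pm$ are arbitrary, and $n$ is sufficiently large in terms of $J_\pm$ and $N$.\\[0.5ex]
Then $\GC$ is irreducible of dimension $nN^2(p+q)-k^2N^2+1$, and $T$ is a birational automorphism of it. A general level set of the spectral invariants on $\GC$ is a dense open subset of a disjoint union of $\nu$ torsors over the Jacobian of a curve of genus $g-\binom{kN}{2}$. On each torsor $T^e$ is a translation. The Hamiltonian vector fields of the $I_{a,b}$ are tangent to the torsors, are translation invariant, and span their tangent spaces.
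\end{thm}

\begin{rmk}
For $\Gr(N,3N)$, condition $(i)$ is simply $n\geq5$. In general the range in $(i)$ cannot be improved. If $n\leq k+1$, then closed $n$-gons either do not exist or are generically all equivalent. If $s=2$ and $n<2k$ is even, then every $\widetilde P_i$ lies in the span of the $n/2<k$ even vertices, so the image is never a polygon.
\end{rmk}

The theorem will follow from \textbf{Theorem \ref{thm:spectral}} once we know that the closed polygons form an irreducible variety, and that closed-regular polynomials exist.

\subsection{Irreducibility of the Moduli Space}

\begin{lem}\label{lem:irreducible}
Under either hypothesis, the matrices $K$ which represent closed polygons form an irreducible variety of codimension $k^2N^2$ in $\cK$.
\end{lem}
\begin{proof}
We may normalize $K_{i,k}=-\Id$ by a unique gauge transformation on the right. Then (\ref{eq:rec}) reads
\[ (V_{i+1},\dots,V_{i+k})=(V_i,\dots,V_{i+k-1})\,L_i, \]
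where $L_i$ is the block companion matrix whose last column has the entries $K_{i,j}$ for $j\in J\setminus\{k\}$, and zeros elsewhere. The invertible matrices of this shape form a smooth irreducible variety $\cY$. We must show that the fibre $Z$ over $\Id$ of the product map $\Psi_n\colon\cY^n\to\GL_{kN}$ is irreducible of codimension $k^2N^2$.

In case $(i)$, fix $(V_0,\dots,V_{k-1})=\Id$. This identifies $Z$ with a non-empty open subset of the space of matrices $(V_k,\dots,V_{n-1})$, which has dimension $(n-k)kN^2=\dim\cY^n-k^2N^2$.

In case $(ii)$ we use a convolution argument, in the spirit of \cite{GH}. Index the blocks by $\Z/k$. The variety $\cY$ contains the cyclic shift $\sigma$. The set $\cY\sigma^{-1}$ contains the block matrices $\mathrm{diag}(u,1,\dots,1)$ with $u$ invertible, and the elementary block matrices $E_{j,0}(u)$ for $j\in J\setminus\{0,k\}$. Taking products of $k$ factors, all but one equal to $\sigma$, we obtain the conjugates of these matrices by all powers of $\sigma$. The set $J\setminus\{0,k\}$ generates $\Z/k$, and $E_{a,c}(u)=[E_{a,b}(u),E_{b,c}(1)]$ for distinct $a,b,c$. So every $E_{a,b}(u)$ is a product of a fixed number of elements of $\cY$, which depend polynomially on $u$. Block Gaussian elimination now gives a rational section of $\Psi_{n_1}$ for some $n_1$. Padding with $\sigma$ gives one for every length at least $n_1$. For these lengths, the generic fibre is smooth, irreducible and has a rational point, so it is geometrically irreducible.

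Let $l=k^2N^2+1$ and $n\geq ln_1$. Divide the $n$ factors into $l$ consecutive groups, each of length at least $n_1$. Choose a dense open set $\Omega\subset\GL_{kN}$ over which the product map of every group is smooth with irreducible fibres. Let $Z_j\subset Z$ be the open subset where the product of the $j$th group lies in $\Omega$. Forgetting that group is a smooth map, with irreducible fibres, from $Z_j$ onto a non-empty open subset of a power of $\cY$. So $Z_j$ is irreducible of codimension $k^2N^2$. The $Z_j$ have a common point, because there are $l$ elements of $\Omega$ with product $\Id$. The complement of their union in $Z$ has codimension at least $l$ in $\cY^n$, while every component of $Z$ has codimension at most $l-1$. Hence their union is dense in $Z$.
\end{proof}

\subsection{Existence of Closed-Regular Curves}

Let $\cS_1$ be the space $\cS$ for $N=1$. Its elements are functions on $\TT$ with Newton polygon contained in $n\Delta$. Choose a smooth toric compactification of $\TT$ whose fan refines the normal fan of this polygon, and let $Y$ be its blow-up at the identity, with exceptional curve $E$. Let $\Gamma$ be the divisor class of the polygon, minus $kE$. Then $|N\Gamma|=\PP(\cS^{\mathrm{cl}})$. The polygon has lattice perimeter $\kappa$ and twice its area is $n(p+q)$, so
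\begin{equation}\label{eq:Gamma}
\Gamma^2=n(p+q)-k^2,\qquad -K_Y\cdot\Gamma=\kappa-k .
\end{equation}
Under either hypothesis $\Gamma^2>0$. In case $(i)$ we have $p+q=k-1$, and this inequality is equivalent to $n\geq k+2$.

Call a curve in $Y$ \emph{good} if it is smooth, irreducible, and transverse to the toric boundary, which it meets only at smooth points of the boundary.

\begin{lem}\label{lem:lift}
A good member of $|N\Gamma|$ comes from a closed-regular $f$.
\end{lem}
\begin{proof}
The condition at the boundary says that $f$ has non-zero vertex coefficients and that its edge polynomials have simple non-zero roots. So $C_f$ misses the corners of $X$ and is transverse to each $D_l$. Away from the boundary, the strict transform $C$ of $C_f$ is an unramified $G$-cover of the given curve. Thus $C$ is smooth, and $G$ permutes its components transitively. These components are disjoint and $C^2=nN^2\Gamma^2>0$, so each has positive self-intersection. By the Hodge index theorem there is only one.
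\end{proof}

For large $n$ we can write down enough members of $|\Gamma|$ directly.

\begin{lem}\label{lem:large}
For $n$ sufficiently large, the general member of $|N\Gamma|$ is good.
\end{lem}
\begin{proof}
Since $\Gamma^2>0$, it suffices by Bertini's theorem to show that $|\Gamma|$ has no base points. Use the coordinates $\lambda=x^{-t}y^s$ and $z=x^ay^b$ on $\TT$, where $sa+tb=n$. An element of $\cS_1$ has the form $\sum_{j=0}^kf_j(\lambda)z^j$, where the exponents in $f_j$ lie in an interval $\Sigma_j$. Here $\Sigma_0=\{0\}$ and $\Sigma_k=\{\gamma\}$ are single points, and the lengths of the other intervals are proportional to $n$. For large $n$, each of these contains at least $k+1$ integers.

The polynomial $(1-z)^{k-1}(1-\lambda^\gamma z)$ vanishes to order $k$ at the identity. For $0<j<k$, replace its coefficient of $z^j$ by a Laurent polynomial with exponents in $\Sigma_j$ which is congruent to it modulo $(\lambda-1)^k$. This gives a member $f^*$ of $|\Gamma|$ with $f^*(1,z)=(1-z)^k$. Further members are $(\lambda-1)^k\lambda^iz^j$, for $[i,i+k]\subset\Sigma_j$.

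Off the boundary, the latter have common zeros only on the strict transform of $\lambda=1$, where $f^*$ does not vanish. The lowest and highest vertices of the polygon have non-zero coefficients in $f^*$. Each of the other two vertices is an endpoint of some $\Sigma_j$, so it has a non-zero coefficient in one of the further members. Finally, $j$ is not constant along any edge, and every edge contains a lattice point with $0<j<k$. (An edge joining the lowest and highest vertices occurs only if $k=ps$, and it contains the point $x^n$.) The further member ending at that lattice point restricts to a monomial on the edge. So there are no base points on the boundary either.
\end{proof}

To reach the sharp range in case $(i)$, we start from a single curve, built from a recurrence with constant coefficients.

\begin{lem}\label{lem:seed}
In case $(i)$, the system $|\Gamma|$ contains an integral curve which avoids the singular points of the boundary.
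\end{lem}
\begin{proof}
Let $\sum_{j=0}^kh_jc^j$ be the monic polynomial whose roots are $k$ consecutive $n$th roots of unity. By the $q$-binomial theorem, $h_j=uv^j\sigma_j$, where $|u|=|v|=1$ and
\[ \sigma_j=\sigma_{k-j}=\prod_{i=1}^j\frac{\sin((k+1-i)\pi/n)}{\sin(i\pi/n)}>0 . \]
Since $k+1<n$, the factors with $i\leq k/2$ exceed $1$. So $\sigma_0<\sigma_1<\dots<\sigma_{\lfloor k/2\rfloor}$. Put
\[ h(x,y)=h_+(x)+yh_-(x)=\sum_{(a,b)\in\Delta\cap\Z^2}h_{sa+tb}\,x^ay^b . \]
We claim that $h$ is irreducible, or equivalently that $h_+$ and $h_-$ have no common root $x_0$. If they had one, it would be non-zero, and every $c$ with $c^s=x_0$ would be one of our $k$ roots of unity.

If $s=2$, two of these roots would be opposite. This is impossible for odd $n$, and also for even $n\geq2k$.

If $s=1$, then $|x_0|=1$. Suppose first that $p\leq q$, so that $p<k/2$. Then $w=vx_0$ is a root of $\sum_{j\leq p}\sigma_jw^j$. Multiplying by $1-w$ gives
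\[ \sigma_0+\sum_{j=1}^p(\sigma_j-\sigma_{j-1})w^j=\sigma_pw^{p+1}. \]
The coefficients on the left are positive and have sum $\sigma_p$. Equality in the triangle inequality forces $w=1$, which is not a root. If $q\leq p$, the same argument applies to $h_-$ with its coefficients reversed. This proves the claim.

The monomials $1,x,y$ all occur in $h$, so the $n$ curves $h(\zeta^sx,\zeta^ty)=0$, $\zeta\in G$, are distinct. Their product $f_0\in\cS_1$ therefore defines an integral curve in $\TT$, and it has non-zero vertex coefficients. Exactly $k$ of the factors vanish at $o$, and $f_0(c^s,c^t)$ is a multiple of $(c^n-1)^k$. So $f_0$ vanishes at $o$ to order exactly $k$, and the strict transform of its curve lies in $|\Gamma|$.
\end{proof}

\begin{lem}\label{lem:smoothing}
In case $(i)$, the general member of $|N\Gamma|$ is good, for every $N\geq1$.
\end{lem}
\begin{proof}
Let $\Gamma$ also denote the curve of \textbf{Lemma \ref{lem:seed}}, with arithmetic genus $p_a$ and dualizing sheaf $\omega$. Since $\kappa\geq p+q+2=k+1$, formula (\ref{eq:Gamma}) gives $-K_Y\cdot\Gamma\geq1$. By adjunction, $\Gamma^2\geq2p_a-1$.

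Let $\mathcal G$ be a torsion-free sheaf of rank one on $\Gamma$, and put $\deg\mathcal G=\chi(\mathcal G)-\chi(\cO_\Gamma)$. If $H^1(\mathcal G)\neq0$, then by duality $\mathcal G$ embeds in $\omega$. So $\deg\mathcal G\leq2p_a-2$, with equality only if $\mathcal G\cong\omega$. In particular $H^1(\cO_\Gamma(j\Gamma))=0$ for $j\geq1$. Since $Y$ is rational, induction gives $H^1(Y,\cO(j\Gamma))=0$ for $j\geq0$. Hence every section of $\cO_\Gamma(N\Gamma)$ extends to $Y$.

A base point $P$ of $|N\Gamma|$ must lie on $\Gamma$, and must satisfy $H^1(\fm_P\cO_\Gamma(N\Gamma))\neq0$. This forces $N\Gamma^2\leq2p_a-1$. Therefore $N=1$, $\Gamma^2=2p_a-1$ and $\fm_P\cO_\Gamma(\Gamma)\cong\omega$. For $N\geq2$ there are thus no base points, and Bertini's theorem finishes the proof.

Let $N=1$. The general member is integral and avoids the singular points of the boundary, because $\Gamma$ does. Away from base points, it is smooth and transverse to the boundary by Bertini's theorem. At a base point $P$, the ideal $\fm_P$ is invertible, so $\Gamma$ is smooth at $P$. Also $p_a\geq1$, since $\Gamma^2>0$, and so $\omega$ has a section which does not vanish at $P$. This gives a member of $|\Gamma|$ which meets $\Gamma$ transversally at $P$. The general member is therefore smooth at $P$, with a general tangent direction. So it is transverse to the boundary there as well.
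\end{proof}

Now we can finish the argument.

\begin{proof}[Proof of \textbf{Theorem \ref{thm:closed}}]
By \textbf{Lemmas \ref{lem:lift}}, \textbf{\ref{lem:large}} and \textbf{\ref{lem:smoothing}}, the closed-regular polynomials form a non-empty open subset of $\cS^{\mathrm{cl}}$. By \textbf{Theorem \ref{thm:spectral}}, each is the spectral polynomial of a closed polygon. By \textbf{Lemma \ref{lem:irreducible}}, such polygons are dense among all closed polygons, and $\GC$ has codimension $k^2N^2$ in $\cM$. The level sets and the action of $T$ are given by \textbf{Theorem \ref{thm:spectral}}, \textbf{Lemma \ref{lem:balanced}} and (\ref{eq:genus}). As in the twisted case, $\cO_C(e\Theta)$ descends to $\overline C$, so $T^e$ is a translation. The statement about the vector fields is \textbf{Proposition \ref{prop:flows}}.
\end{proof}

\section{Conclusions and Suggestions for Future Work}

\textbf{Theorems \ref{thm:twisted}} and \textbf{\ref{thm:complete}} settle the independence and maximality of the invariants for twisted Grassmann polygons, for every pair of progressions and all $n$ and $N$. \textbf{Theorem \ref{thm:closed}} gives the corresponding description of closed polygons.

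\medskip

One range remains open. For closed polygons with a corrugation condition, we have only treated large $n$. \textbf{Theorem \ref{thm:spectral}} applies to every closed-regular curve, so what is missing for small $n$ is the existence of such curves and the irreducibility of the moduli space. The argument of \textbf{Lemma \ref{lem:smoothing}} does not carry over, because $\kappa-k$ can be zero or negative.

\medskip

\textbf{Theorem \ref{thm:complete}} cannot extend to all closed polygons, since the classical map is periodic on pentagons and hexagons. It would be interesting to list the exceptions. We have also not studied which real level sets have compact components in the space of polygons, or the maps over finite-dimensional algebras other than matrix algebras.

\end{document}
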